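\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\ee}{\varepsilon}
\newcommand{\negl}{O(n^{-\infty})}

\begin{document}

\title{An isoperimetric inequality for inner section functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Busemann's intersection inequality of 1953 bounds the $n$th moment of the areas of the central sections of a body in $\R^n$ in terms of its volume. We prove that in all sufficiently high dimensions it remains true, with the same constant, when each central section is replaced by the largest section parallel to it. Thus ellipsoids are the only maximizers of the volume of the cross-section body. The result holds for all Borel sets and gives the best constant in the endpoint inequality of Oberlin and Stein for the Radon transform. It also shows that Klee's nonspherical bodies with constant inner section function have larger volume than the corresponding ball. Near ellipsoids we find the exact critical dimension: the inequality holds there if $n\ge5$ and fails if $n\le4$.
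\end{abstract}

\section{Introduction}

The {\em inner section function} of a Borel set $E$ in $\R^n$ records the size of its largest slice in each direction:
$$m_E(u)=\sup_{t\in\R}V(E\cap(u^\perp+tu)),\qquad u\in S^{n-1}.$$
The letter $V$ stands for Hausdorff measure of the appropriate dimension. Further notation is collected in Section~\ref{prelim}.

Klee \cite{Kl} asked in 1969 whether this function determines a convex body in $\R^n$, $n\ge3$, and in particular whether only balls make it constant. Both answers are negative. Gardner, Ryabogin, Yaskin, and Zvavitch \cite{GRYZ} found a symmetric and a nonsymmetric body with the same inner section function. Nazarov, Ryabogin, and Zvavitch \cite{NRZ} then constructed nonspherical bodies for which it is constant. Since the shape cannot be recovered, one would like to know what the inner section function says about the volume, and whether balls and ellipsoids are still distinguished by an extremal property. In the plane, the convex bodies with $m_K$ constant are those of constant width, and the disk has the {\em largest} area among them.

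Our purpose is to show that in high dimensions the opposite happens. There is an absolute constant $n_0$ such that for $n\ge n_0$, every Borel set $E$ in $\R^n$ of positive finite volume satisfies
\begin{equation}\label{main}
\int_{S^{n-1}}m_E(u)^n\,d\sigma(u)\le\kappa_{n-1}^n\left(\frac{V(E)}{\kappa_n}\right)^{n-1},
\end{equation}
with equality only for ellipsoids, up to null sets. Here $\sigma$ is the uniform probability measure on the sphere and $\kappa_n$ is the volume of the unit ball. In these dimensions, therefore, an ellipsoid is determined among all convex bodies by its inner section function and its volume. A restriction on the dimension is needed: we show that (\ref{main}) holds near ellipsoids precisely when $n\ge5$. We do not know whether it holds for all sets when $5\le n<n_0$.

Inequality (\ref{main}) belongs to the theory of intersection bodies. The {\em intersection body} $IK$ of a convex body $K$ has radial function $V(K\cap u^\perp)$, and Martini's {\em cross-section body} $CK$ has radial function $m_K$; see \cite[Chapter~8]{G}. Busemann \cite{Bu} proved that
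$$V(IK)\le\kappa_{n-1}^n\kappa_n^{2-n}V(K)^{n-1},$$
and the extension to Borel sets can be found in \cite{G2}. Inequality (\ref{main}) is the same statement with $CK$ in place of $IK$. We always have $IK\subset CK$, with equality only if $K$ is origin symmetric \cite{MMO}, so (\ref{main}) improves Busemann's bound for every other convex body. The closest earlier result that we know comes from the estimate of Makai and Martini \cite{MM} and Fradelizi \cite{Fr}, by which $CK\subset eIK$ when the centroid of $K$ is the origin. It gives (\ref{main}) for convex bodies up to a factor $e^n$.

For general sets, $m_E$ is the Kakeya maximal function associated with hyperplanes. It admits no bound in terms of volume when $n=2$, because of Besicovitch sets. For $n\ge3$, Oberlin and Stein \cite{OS} proved (\ref{main}) with an unspecified constant depending on $n$. To our knowledge, the best constant has not previously been found in any dimension.

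The usual proofs of Busemann's inequality depend on all the hyperplanes passing through one point. We start instead, as do Falconer \cite{Fa} and Oberlin and Stein, from the bound of $m_E$ by the Fourier transform of $1_E$, in which the positions of the hyperplanes do not appear. Those authors then apply Plancherel's theorem. We use all the even moments of the Fourier transform together, each being largest for the ball by rearrangement. A suitable positive combination of them gives (\ref{main}) up to an error smaller than every power of $1/n$, and shows that any counterexample is very close to an ellipsoid. Such sets are handled by spherical harmonics. Comparing integrals through distribution functions is reminiscent of Nazarov and Podkorytov \cite{NP}. The pattern of a global reduction followed by an expansion at the ball is a familiar one; we follow Fuglede \cite{Fu} and Christ \cite{Ch} in the second step.

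Section~\ref{prelim} contains preliminaries. The main theorem is stated and proved in Section~\ref{mainsec}, the critical dimension is found in Section~\ref{critical}, and Section~\ref{conclude} discusses what remains open.

\section{Definitions, notation, and preliminaries}\label{prelim}

We write $B$ for the closed unit ball, $\|\cdot\|_q$ for the norm in $L^q(\sigma)$, and $|G|$ for the length of a set $G\subset\R$. Except in Section~\ref{critical}, the letters $c$ and $C$ and the $O$ symbol refer to positive absolute constants. The symbol $\negl$ denotes a quantity that is $O(n^{-a})$ for every fixed $a$, uniformly in all other variables. Recall that $\kappa_n^{-1/n}\le C\sqrt n$ and $c\le\sqrt n\,\kappa_n/\kappa_{n-1}\le C$.

For a Borel set $E$ with $0<V(E)<\infty$, let
$$\Phi(E)=\frac{\kappa_n^{n-1}\|m_E\|_n^n}{\kappa_{n-1}^nV(E)^{n-1}},\qquad \alpha(E)=\inf_{\mathcal E}\frac{V(E\triangle\mathcal E)}{V(E)},$$
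the infimum being over ellipsoids $\mathcal E$ with $V(\mathcal E)=V(E)$. The function $m_E$ is measurable, since its superlevel sets are projections of Borel sets. Inequality (\ref{main}) says that $\Phi(E)\le1$. We have $\alpha(E)\le2$, and $\alpha(E)=0$ only when $E$ is an ellipsoid up to a null set.

Both $\alpha$ and $\Phi$ are affine invariant. Indeed, if $m_E$ is extended to be homogeneous of degree $-1$, then $m_{TE}(\xi)=|\det T|\,m_E(T^t\xi)$ for invertible linear maps $T$.

In bounding $\Phi$ from above in terms of $\alpha$, it is enough to consider bounded open sets. For $m_E$ increases with $E$, every Borel set can be approximated in measure by open supersets, and monotone convergence applies to increasing unions of bounded open sets. We call $E$ {\em admissible} if it is bounded and open and $V(E)=\kappa_n$.

We use the Fourier transform $\widehat\varphi(\xi)=\int\varphi(x)e^{-i\langle x,\xi\rangle}dx$. Let $n\ge3$, let $\varphi$ be bounded with bounded support, and let $R\varphi(u,t)$ be its integral over $u^\perp+tu$. The Fourier transform of $R\varphi(u,\cdot)$ is $\lambda\mapsto\widehat\varphi(\lambda u)$. By Plancherel's theorem in polar coordinates, $\int_\R|\widehat\varphi(\lambda u)|\,d\lambda$ belongs to $L^2(\sigma)$. So for almost every $u$, the function $R\varphi(u,\cdot)$ has a continuous version, which we always use. It satisfies
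\begin{equation}\label{mean}
\int R\varphi(u,0)\,d\sigma(u)=\frac{(n-1)\kappa_{n-1}}{n\kappa_n}\int_{\R^n}\frac{\varphi(x)}{|x|}\,dx,
\end{equation}
since this is true for continuous $\varphi$ and both sides are continuous on $L^2$ of any ball. If $E$ is bounded and open, then $V(E\cap(u^\perp+tu))$ is lower semicontinuous in $t$, so $m_E(u)=\max_tR1_E(u,t)$ for almost every $u$.

For a positive integer $p$, the integral $\int|\widehat{1_E}|^{2p}$ is $(2\pi)^n$ times the squared $L^2$ norm of the $p$-fold convolution of $1_E$. The Riesz--Sobolev rearrangement inequality, in the form given in \cite{BLL} (see also \cite[Section~1]{Ch}), therefore yields
\begin{equation}\label{riesz}
\int_{\R^n}|\widehat{1_E}|^{2p}\le\int_{\R^n}|\widehat{1_B}|^{2p}\qquad\text{if }V(E)=\kappa_n.
\end{equation}

Let $j_\nu(\lambda)=\Gamma(\nu+1)(2/\lambda)^\nu J_\nu(\lambda)$, where $J_\nu$ is the Bessel function. Then $\widehat{1_B}(\xi)=\kappa_nj_{n/2}(|\xi|)$. By \cite[Chapter~XV]{W}, $j_\nu(\lambda)=\prod_k(1-\lambda^2/z_k^2)$, where $\nu<z_1<z_2<\cdots$ and
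\begin{equation}\label{zeros}
\sum_kz_k^{-2}=\frac1{4(\nu+1)},\qquad\sum_kz_k^{-4}=\frac1{16(\nu+1)^2(\nu+2)}.
\end{equation}
This, the bound $|J_\nu|\le1$, and Stirling's formula show that for large $\nu$,
\begin{equation}\label{bessel}
0<j_\nu(\lambda)\le e^{-\lambda^2/(4\nu+4)}\ \ (0\le\lambda\le\nu),\qquad|j_\nu(\lambda)|\le e^{-c\nu}(\nu/\lambda)^\nu\ \ (\lambda\ge\nu).
\end{equation}

For $f\in L^2(\sigma)$, let $f_l$ be its spherical harmonic component of degree $l$. By the Funk--Hecke theorem \cite{Gr}, for $\lambda>0$,
\begin{equation}\label{bochner}
\widehat{f\sigma}(\lambda u)=\sum_l(-i)^lb_l(\lambda)f_l(u),\qquad b_l(\lambda)=\Gamma(n/2)(2/\lambda)^{n/2-1}J_{l+n/2-1}(\lambda).
\end{equation}
Let $I_{l,k}=\int_0^\infty b_l(\lambda)^2\lambda^{2k}d\lambda$, where $0\le k\le3$ and $n$ is large. The Weber--Schafheitlin formula \cite[\S13.41]{W} shows that $\int_0^\infty J_\mu^2\lambda^{-a}d\lambda$, for $0<a<2\mu+1$, equals $\Gamma(\mu+\frac{1-a}2)/\Gamma(\mu+\frac{1+a}2)$ times a function of $a$ alone. Hence
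$$\frac{I_{l+1,k}}{I_{l,k}}=\frac{l+k+1/2}{l+n-k-3/2}.$$
Since $b_0=j_{n/2-1}$, it follows from (\ref{bessel}) that
\begin{equation}\label{WS}
I_{l,k}\le Cn^{k+1/2}\ \ (l\ge0),\qquad I_{l,k}\le Cn^{k-5/2}\ \ (l\ge3).
\end{equation}

Finally, put $w(x)=\min\{|x|^2,4\}$ and $d(F)=\kappa_n^{-1}\int_F|w-1|$. For $\theta\le1/n$, the set where $|w-1|\le\theta$ has volume at most $Cn\theta\kappa_n$, so $V(F)/\kappa_n\le Cn\theta+d(F)/\theta$. Optimizing in $\theta$, we get
\begin{equation}\label{vol}
V(F)\le C\kappa_n\sqrt{n\,d(F)}\qquad\text{if }d(F)\le1/n.
\end{equation}

\section{Main result}\label{mainsec}

\begin{thm}\label{mainthm}
There is an absolute constant $n_0$ such that if $n\ge n_0$ and $E\subset\R^n$ is a Borel set with $0<V(E)<\infty$, then
$$\Phi(E)\le1-n^{-201}\alpha(E)^2.$$
In particular, {\rm(\ref{main})} holds, with equality if and only if $E$ is an ellipsoid up to a null set.
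\end{thm}

\begin{cor}\label{cor}
Let $n\ge n_0$.

$\mathrm{(i)}$ If $K$ is a convex body and $\mathcal E$ is an ellipsoid with $m_K\ge m_{\mathcal E}$, then $V(K)\ge V(\mathcal E)$, with equality only if $K$ is a translate of $\mathcal E$.

$\mathrm{(ii)}$ Every Borel function $f\ge0$ on $\R^n$ satisfies
$$\Big\|\sup_t\int_{u^\perp+tu}f\Big\|_n\le\frac{\kappa_{n-1}}{\kappa_n^{(n-1)/n}}\int_0^\infty V(\{f>s\})^{(n-1)/n}\,ds,$$
and the constant is best possible.
\end{cor}

The proof is divided into six lemmas. The first four show that $\Phi(E)$ can be close to $1$, or larger, only if $E$ is close to an ellipsoid. The last two deal with such sets. Lemmas~\ref{crude} and~\ref{position} hold for all $n\ge3$. In the others, $n$ is assumed to be sufficiently large.

Let $\Lambda=\sqrt{2n+4}$. For admissible $E$ and $s>0$, define
$$\psi(\xi)=|\widehat{1_E}(\Lambda\xi)|/\kappa_n,\qquad G(u,s)=\{\lambda>0:\psi(\lambda u)>e^{-s}\},\qquad\ell(u,s)=|G(u,s)|,$$
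$$r(s)=\|\ell(\cdot,s)\|_n,\qquad v(s)=\frac{V(\{\psi>e^{-s}\})}{\kappa_n}=\int\!\!\int_{G(u,s)}n\lambda^{n-1}\,d\lambda\,d\sigma(u).$$
We write $v_B$ for the function $v$ associated with the ball.

\begin{lem}\label{crude}
For admissible $E$ we have $r(s)^n\le v(s)\le(C\sqrt n)^ne^{2s}$ and
\begin{equation}\label{layer}
\|m_E\|_n\le\frac{\Lambda\kappa_n}\pi\int_0^\infty r(s)e^{-s}\,ds.
\end{equation}
In particular, $\Phi(E)\le(C\sqrt n)^n$.
\end{lem}

\begin{proof}
Among subsets of $(0,\infty)$ of length $\ell$, the interval $(0,\ell)$ minimizes the integral of $n\lambda^{n-1}$. Hence $r^n\le v$. By Chebyshev's inequality and Plancherel's theorem, $v(s)\le e^{2s}(2\pi/\Lambda)^n\kappa_n^{-2}$. Fourier inversion gives
$$m_E(u)\le\frac{\Lambda\kappa_n}\pi\int_0^\infty\psi(\lambda u)\,d\lambda=\frac{\Lambda\kappa_n}\pi\int_0^\infty\ell(u,s)e^{-s}\,ds,$$
and (\ref{layer}) follows from Minkowski's integral inequality. The last assertion holds because $2/n\le2/3$.
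\end{proof}

By (\ref{riesz}), $\int_0^\infty ve^{-2ps}ds\le\int_0^\infty v_Be^{-2ps}ds$ for $p=1,2,\dots$. The next lemma finds the combination of these inequalities that matches (\ref{layer}).

\begin{lem}\label{weight}
Let $S=(\log n)^2$. There are a function $y(s)=s+O(s^2/n)$ on $(0,S]$ and a series $W(s)=\sum_{p\ge1}c_pe^{-2ps}$ with all $c_p\ge0$ such that

$\mathrm{(i)}$ $v_B=y^{n/2}$ and $v_BW=(1+\negl)\,y^{1/2}e^{-s}$ on $(0,S]$;

$\mathrm{(ii)}$ $\int_S^\infty v_BW\,ds=\negl$;

$\mathrm{(iii)}$ $\pi\kappa_{n-1}/(\Lambda\kappa_n)=\int_0^Sy^{1/2}e^{-s}ds+\negl$.
\end{lem}

\begin{proof}
Let $y_k=z_k^2/\Lambda^2$, where the $z_k$ are the positive zeros of $j_{n/2}$. Then $y_1\ge n/10$, and by (\ref{zeros}), $\sum y_k^{-1}=1$ and $\sum y_k^{-2}=2/(n+4)$. For complex $y$ with $|y|\le n/20$, put
$$s(y)=-\log j_{n/2}(\Lambda\sqrt y)=-\sum_k\log(1-y/y_k)=y+\frac{y^2}{n+4}+O(|y|^3/n^2).$$
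By Rouch\'e's theorem, this function has an analytic inverse on a disk $|s|\le c_0n$, where $c_0>0$ is absolute, and
$$y(s)=s-\frac{s^2}{n+4}+O(|s|^3/n^2).$$
Decreasing $c_0$ if necessary, we see from (\ref{bessel}) that for $0<s\le c_0n$, the set $\{|j_{n/2}(\Lambda|\xi|)|>e^{-s}\}$ is a ball of radius $y(s)^{1/2}$, and $y(s)\le s$. Thus $v_B=y^{n/2}$ in this range.

Let $\beta=(n-1)/2$. To obtain (i), we need $W$ to be close to
$$e^{-s}y(s)^{-\beta}=e^{-s/2}s^{-\beta}h(s),\qquad\text{where }h(s)=e^{-s/2}(s/y(s))^\beta.$$
On the disk $|s|\le\sqrt n$ we have $h(s)=\exp O((|s|+|s|^2)/n)$. So $h(s)=\sum a_is^i$ with real coefficients, where $a_0=1$ and $|a_i|\le Cn^{-i/2}$ by Cauchy's estimates. With $J=\lfloor\log n\rfloor$, it follows that on $(0,S]$,
\begin{equation}\label{taylor}
\sum_{i\le J}a_is^i=(1+\negl)h(s),\qquad\sum_{i\le J}|a_i|s^i\le Ch(s).
\end{equation}

Put $Q=n/(20S)$ and $x_p=2p-1/2$. Define $c_p=0$ if $x_p<Q$, and otherwise
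$$c_p=2\sum_{i\le J}a_i\frac{x_p^{\beta-i-1}}{\Gamma(\beta-i)}=\frac{2x_p^{\beta-1}}{\Gamma(\beta)}\left(1+O\Big(\frac{\sqrt n}Q\Big)\right),$$
where we used $\Gamma(\beta)/\Gamma(\beta-i)\le\beta^i$. Hence $0\le c_p\le3x_p^{\beta-1}/\Gamma(\beta)$.

Let $n/3\le\gamma\le n/2$. Poisson summation gives
$$\frac2{\Gamma(\gamma)}\sum_{p\ge1}x_p^{\gamma-1}e^{-x_ps}=\sum_{k\in\mathbb Z}\zeta_k(s+i\pi k)^{-\gamma},$$
where $|\zeta_k|=1$ and $\zeta_0=1$. The sum of the terms with $k\ne0$ has modulus at most
$$2s^{-\gamma}\sum_{k\ge1}(1+\pi^2k^2/s^2)^{-\gamma/2}.$$
This is at most $s^{1-\gamma}$ for all $s>0$, and at most $CSe^{-cn/S^2}s^{-\gamma}$ for $s\le S$. Also, for $s\le S$, the terms on the left with $x_p<Q$ contribute at most
$$\frac{2Q^\gamma}{\Gamma(\gamma)}\le\frac{2(n/20)^\gamma}{\Gamma(\gamma)}s^{-\gamma}\le e^{-cn}s^{-\gamma}.$$
Now $W(s)=e^{-s/2}\sum c_pe^{-x_ps}$. Taking $\gamma=\beta-i$ and using (\ref{taylor}), we obtain (i). Taking $\gamma=\beta$, we also obtain
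$$W(s)\le2(1+s)e^{-s/2}s^{-\beta}\qquad(s>0).$$

On $[S,c_0n]$ we therefore have $v_BW\le2(1+s)s^{1/2}e^{-s/2}$. For $s\ge c_0n$, we use $W(s)\le W(1)e^{-Q(s-1)}\le4e^{-Q(s-1)}$ and the bound for $v_B$ from Lemma~\ref{crude}. These estimates prove (ii).

Lastly, $\pi\kappa_{n-1}/(\Lambda\kappa_n)=\int_0^\infty j_{n/2}(\Lambda\lambda)\,d\lambda$ by Fourier inversion. By (\ref{bessel}), replacing the integrand by its absolute value changes the integral by $\negl$. The result is $\int_0^\infty\ell(u,s)e^{-s}ds$, computed for the ball. Here $\ell=y^{1/2}$ for $s\le S$, and $\ell\le C\sqrt n\,e^{2s/n}$ for all $s$ by Lemma~\ref{crude}. This gives (iii).
\end{proof}

\begin{lem}\label{level}
If $E$ is admissible and $\Phi(E)\ge1-n^{-200}$, then there is an $s\in[n^{-80},2n^{-80}]$ such that
$$r(s)^n\ge(1-Cn^{-39})s^{n/2},\qquad v(s)-r(s)^n\le Cn^{-79}s^{n/2}.$$
\end{lem}

\begin{proof}
Let $\omega$ be the probability measure on $(0,S]$ with density proportional to $y^{1/2}e^{-s}$, and put $x=r/y^{1/2}$ and $z=v/v_B$. Then $x^n\le z$. By (\ref{riesz}) we have $\int vW\le\int v_BW$, so parts (i) and (ii) of Lemma~\ref{weight} give
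$$\int z\,d\omega\le1+\negl.$$
By Lemma~\ref{crude} and part (iii),
$$1-n^{-200}\le\Phi(E)^{1/n}\le\int x\,d\omega+\negl.$$
Thus $H=1+(z-1)/n-x$ satisfies $\int H\,d\omega\le2n^{-200}$. Since $(x^n-1)/n\ge(x^2-1)/2$,
$$H\ge\frac{z-x^n}n+\frac{(x-1)^2}2\ge0.$$
The interval $[n^{-80},2n^{-80}]$ has $\omega$-measure at least $cn^{-120}$, so it contains a point $s$ where $H\le Cn^{-80}$. At this point $|x-1|\le Cn^{-40}$ and $z-x^n\le Cn^{-79}$. As $v_B(s)=s^{n/2}(1+O(s))$, the lemma follows.
\end{proof}

\begin{lem}\label{close}
If $E$ is admissible and $\Phi(E)\ge1-n^{-200}$, then $\alpha(E)\le n^{-18}$.
\end{lem}

\begin{proof}
Fix $s$ as in Lemma~\ref{level}, and write $G=G(u,s)$ and $\ell=\ell(u,s)$. Call $u$ {\em good} if $\int_Gn\lambda^{n-1}d\lambda\le2\ell^n$. For every other $u$ we have $\ell^n\le\int_Gn\lambda^{n-1}d\lambda-\ell^n$, so
\begin{equation}\label{good}
\int_{\rm good}\ell^n\,d\sigma\ge r^n-(v-r^n)\ge(1-Cn^{-39})s^{n/2}.
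\end{equation}

Let $X$ and $X'$ be independent and uniformly distributed in $E$, and put $Z=\Lambda(X-X')$. Then $\psi(\xi)^2=\EE\cos\langle Z,\xi\rangle$, and hence
\begin{equation}\label{cos}
\EE\big(1-\cos(\lambda\langle Z,u\rangle)\big)\le2s\qquad(\lambda\in G).
\end{equation}
Let $u$ be good and let $G_0=G\cap(0,2\ell]$. Since $n(2\ell)^{n-1}|G\setminus G_0|\le2\ell^n$, we have $|G_0|\ge(1-2^{-n})\ell$. For real $a\ne0$, the set of $\lambda\in(0,2\ell]$ such that $\lambda a$ is within $\frac1{20}\min\{1,\ell|a|\}$ of $2\pi\mathbb Z$ has length at most $\ell/4$. Therefore
$$\int_{G_0}(1-\cos\lambda a)\,d\lambda\ge c\,\ell\min\{1,\ell^2a^2\}.$$
Choose $\lambda(u)\in G_0$ with $\lambda(u)\ge(1-2^{1-n})\ell$, and put $\xi(u)=\lambda(u)u$. Integrating (\ref{cos}) over $G_0$, we find that
\begin{equation}\label{trunc}
\EE\min\{1,\langle Z,\xi(u)\rangle^2\}\le Cs.
\end{equation}

The vectors $\xi(u)$, with $u$ good, form a bounded set because $\psi$ vanishes at infinity. They span $\R^n$ by (\ref{good}). Choose $\xi_1,\dots,\xi_n$ among them so that $|\det(\xi_1,\dots,\xi_n)|$ exceeds half of its supremum. By Cramer's rule, every $\xi(u)$ is a linear combination of the $\xi_i$ with coefficients in $[-2,2]$. By (\ref{trunc}), there is an $x_0\in E$ with
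$$\sum_i\EE\min\{1,\Lambda^2\langle X-x_0,\xi_i\rangle^2\}\le Cns.$$
Consequently the set
$$E'=\{x\in E:\Lambda|\langle x-x_0,\xi_i\rangle|\le s^{1/4}\text{ for all }i\}$$
has volume at least $(1-Cn\sqrt s)\kappa_n$. When $X,X'\in E'$, we have $|\langle Z,\xi(u)\rangle|\le4ns^{1/4}$ for every good $u$.

Let $\Sigma$ be the covariance matrix of the uniform distribution on $E'$. Restrict the expectation in (\ref{cos}) to the event $X,X'\in E'$ and use $1-\cos\tau\ge\frac12\tau^2(1-\tau^2/12)$. This gives
$$(1-Cn^2\sqrt s)\Lambda^2\langle\Sigma\xi(u),\xi(u)\rangle\le2s.$$
Hence, for good $u$,
$$\ell(u,s)^2\le\frac{(1+Cn^{-38})s}{(n+2)\langle\Sigma u,u\rangle}.$$
Since $\int\langle\Sigma u,u\rangle^{-n/2}d\sigma=(\det\Sigma)^{-1/2}$, comparison with (\ref{good}) yields
$$(\det\Sigma)^{1/n}\le\frac{1+\gamma}{n+2},\qquad V(E')\ge(1-\gamma)\kappa_n,$$
where $\gamma=Cn^{-38}$.

Apply a volume-preserving affine map that moves the centroid of $E'$ to the origin and makes $\Sigma$ a multiple of the identity. Then
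$$\int_{E'\triangle B}\big||x|^2-1\big|=\int_{E'}(|x|^2-1)-\int_B(|x|^2-1)\le V(E')\Big(\gamma-\frac2{n+2}\Big)+\frac{2\kappa_n}{n+2},$$
which is at most $2\gamma\kappa_n$. By (\ref{vol}), $\alpha(E)\le C\sqrt{n\gamma}+\gamma\le n^{-18}$.
\end{proof}

We turn to sets close to an ellipsoid. For admissible $E$, put
$$\varphi=1_E-1_B,\qquad D=d(E\triangle B),\qquad g=R\varphi/\kappa_{n-1},\qquad a_0(t)=(1-t^2)_+^{(n-1)/2},$$
$$m(u)=\frac{m_E(u)}{\kappa_{n-1}}=\max_t\big(a_0(t)+g(u,t)\big),\qquad m_+=\frac{m_{E\setminus B}}{\kappa_{n-1}}.$$
Thus $\Phi(E)=\int m^nd\sigma$ and $m\le1+m_+$. Let $\Omega_\theta=\{x:||x|-1|\le\theta\}$.

\begin{lem}\label{position}
Let $E$ be admissible, with $\alpha(E)\le1/(3n)$. After a volume-preserving affine map, the following hold.

$\mathrm{(i)}$ $D\le3\alpha(E)$, $\alpha(E)\le C\sqrt{nD}$, and $\int m_+^nd\sigma\le(Cn)^nD^{(n-1)/2}$.

$\mathrm{(ii)}$ The quantity $\Delta=-\int g(u,0)\,d\sigma(u)$ satisfies
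$$\Delta=\frac{n-1}{n\kappa_n}\int_{E\triangle B}\Big|\frac1{|x|}-1\Big|\,dx\ge\frac D9.$$

$\mathrm{(iii)}$ If $0<\theta\le1/10$ and $Y$ is a spherical harmonic of degree at most $2$ with $\|Y\|_2=1$, then
$$\frac1{\kappa_n}\int_{\R^n\setminus\Omega_\theta}|\varphi|\le\frac D\theta,\qquad\frac1{\kappa_n}\Big|\int_{\Omega_\theta}\varphi(x)Y(x/|x|)\,dx\Big|\le\frac{CnD}\theta.$$
\end{lem}

\begin{proof}
Note that $\kappa_nD=\int_Ew-\int_Bw$. If $T$ tends to infinity in the group of volume-preserving affine maps, then $V(TE\cap2B)\to0$ because $E$ is bounded, so $d(TE\triangle B)$ eventually exceeds $3$. Since $|w-1|\le3$, the infimum of $d(TE\triangle B)$ is at most $3\alpha(E)$. It is therefore attained, and we place $E$ in a minimizing position. By (\ref{vol}), $V(E\triangle B)\le C\kappa_n\sqrt{nD}$. This and Lemma~\ref{crude}, applied to a dilate of $E\setminus B$, give (i).

The identity in (ii) follows from (\ref{mean}) and $\int\varphi=0$. The inequality follows from $|w(x)-1|\le6|1/|x|-1|$.

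The first bound in (iii) holds because $|w-1|\ge\theta$ outside $\Omega_\theta$. Minimality gives $\int_{E\cap2B}\langle x,Mx+b\rangle\,dx=0$ for all vectors $b$ and traceless matrices $M$. Hence $\int_{2B}\varphi Y=0$ if $Y$ is a homogeneous harmonic polynomial of degree $1$ or $2$. For degree $0$ we use $\int\varphi=0$ instead. On $S^{n-1}$, $|Y|$ is at most the square root of the dimension of its space of harmonics, so $|Y|\le n$. Thus $|Y(x)|\le4n$ on $2B$ and $|Y(x)-Y(x/|x|)|\le n|w(x)-1|$ on $\Omega_\theta$. The second bound follows.
\end{proof}

\begin{lem}\label{sobolev}
Let $E$ be positioned as in Lemma~\ref{position}, with $D\le n^{-16}$, and let
$$L(u)=\sup_t|g(u,t)|+\sup_{t\ne0}\frac{|g(u,t)-g(u,0)|}{\sqrt n\,|t|}.$$
Then $\|L\|_2^2\le CD/n^2$.
\end{lem}

\begin{proof}
For a finite real measure $\mu$ on $\R^n$, define
$$N(\mu)^2=\frac1{\sqrt n}\int\!\!\int_0^\infty|\widehat\mu(\lambda u)|^2(1+\lambda^2/n)^2\,d\lambda\,d\sigma(u).$$
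By Fourier inversion,
$$L(u)\le\frac1{\pi\kappa_{n-1}}\int_0^\infty|\widehat\varphi(\lambda u)|(1+\lambda/\sqrt n)\,d\lambda.$$
So $\|L\|_2\le CN(\varphi/\kappa_n)$ by the Cauchy--Schwarz inequality. Let $\theta=n^{-2}$, and for $v\in S^{n-1}$ put
$$f(v)=n\int_{1-\theta}^{1+\theta}\varphi(rv)r^{n-1}dr,\qquad f^*(v)=n\int_{1-\theta}^{1+\theta}|\varphi(rv)|r^{n-1}dr.$$
Any set $F\subset\R$ satisfies $|F|^2\le4\int_F|r-1|\,dr$, and $1/2\le r^{n-1}\le2$ in these integrals. Hence
\begin{equation}\label{fstar}
\|f\|_2^2\le\|f^*\|_2^2\le CnD.
\end{equation}
Write $\varphi/\kappa_n=f\sigma+\mu_1+\mu_2$, where $\mu_2$ is the restriction of $\varphi/\kappa_n$ to the complement of $\Omega_\theta$. We estimate the three terms separately.

By Lemma~\ref{position}(iii), $\|f_l\|_2\le Cn^3D$ for $l\le2$. So by (\ref{bochner}), (\ref{WS}), and (\ref{fstar}),
$$N(f\sigma)^2\le Cn^6D^2+Cn^{-3}\|f\|_2^2\le CD/n^2.$$

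For $\mu_1$, write $e^{-ir\langle v,\xi\rangle}-e^{-i\langle v,\xi\rangle}$ as the integral of its derivative in $r$. This gives
$$\widehat{\mu_1}(\xi)=-i\int_{1-\theta}^{1+\theta}\sum_{k=1}^n\xi_k\,\widehat{F_\rho v_k\sigma}(\rho\xi)\,d\rho.$$
Here $F_\rho(v)$ is the integral of $n\varphi(rv)r^{n-1}$ over $[\rho,1+\theta]$ if $\rho>1$, and minus its integral over $[1-\theta,\rho]$ if $\rho<1$. Note that $\sum_k\|F_\rho v_k\|_2^2\le\|f^*\|_2^2$. We apply the Cauchy--Schwarz inequality to the sum, Minkowski's inequality to the integral in $\rho$, and then (\ref{bochner}) and the first bound in (\ref{WS}). The result is
$$N(\mu_1)^2\le C\theta^2n\|f^*\|_2^2\le CD/n^2.$$

Let $\ee\le n^2D$ be the total variation of $\mu_2$; we may assume $\ee>0$. Then $|\widehat{\mu_2}|\le\ee$, and by Plancherel's theorem,
$$\int\!\!\int_0^\infty|\widehat{\mu_2}(\lambda u)|^2\lambda^{n-1}d\lambda\,d\sigma=\frac{(2\pi)^n\ee}{n\kappa_n^2}\le(C_1n)^n\ee$$
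with an absolute $C_1\ge1$. Use the first bound for $\lambda\le C_1n\ee^{-1/n}$ and the second for larger $\lambda$. We obtain
$$N(\mu_2)^2\le Cn^{5/2}\ee^{2-5/n}\le Cn^6D^{3/2}\le CD/n^2.\qedhere$$
\end{proof}

\noindent{\em Proof of Theorem~\ref{mainthm}.} We may assume that $E$ is admissible. If $\Phi(E)<1-n^{-200}$, the claim follows from $\alpha(E)\le2$. Otherwise $\alpha(E)\le n^{-18}$ by Lemma~\ref{close}. We then place $E$ as in Lemma~\ref{position}, so that $D\le n^{-16}$.

With $\tau=\min\{1,\sqrt n|t|\}$, we have $1-a_0(t)\ge c\tau^2$ and $g(u,t)-g(u,0)\le2L\tau$. Therefore
$$m-1\le g(u,0)+CL^2,\qquad|m-1|\le L.$$
We claim that
\begin{equation}\label{pointwise}
m^n\le1+ng(u,0)+Cn^2L^2+(n+1)^nm_+^n.
\end{equation}
If $m\le1+1/n$, this follows from $m^n\le e^{n(m-1)}$ and the inequality $e^x\le1+x+x^2$ for $x\le1$. If $m>1+1/n$, then $m\le(n+1)(m-1)\le(n+1)m_+$, while the remaining terms on the right have sum at least $1-nL+n^2L^2\ge0$.

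Integrating (\ref{pointwise}) and using Lemmas~\ref{position} and~\ref{sobolev}, we get
$$\Phi(E)\le1-\frac{nD}9+CD+(Cn^2)^nD^{(n-1)/2}\le1-\frac{nD}{10}\le1-c\,\alpha(E)^2$$
for large $n$. This proves the inequality and the necessity of the equality condition. Conversely, Lemma~\ref{crude}, applied to open supersets, shows that $m_F=0$ almost everywhere if $F$ is a null set. So $\Phi(E)=1$ whenever $E$ differs from an ellipsoid by a null set.\qed

\medskip
\noindent{\em Proof of Corollary~\ref{cor}.} In (i), suppose that $V(K)\le V(\mathcal E)$. Then $\Phi(K)\ge\Phi(\mathcal E)=1$. By the theorem, $K$ is an ellipsoid, $V(K)=V(\mathcal E)$, and $m_K=m_{\mathcal E}$. When centered at the origin, $K$ and $\mathcal E$ have central sections of equal areas, so they coincide by Funk's section theorem \cite[Corollary~7.2.7]{G}. Part (ii) follows from $f=\int_0^\infty1_{\{f>s\}}ds$ and Minkowski's inequality, and equality holds for $f=1_B$.\qed

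\section{The critical dimension}\label{critical}

\begin{thm}\label{localthm}
If $n\ge5$, there are $\ee_n,c_n>0$ such that $\Phi(E)\le1-c_n\alpha(E)^2$ for every Borel set $E\subset\R^n$ with $\alpha(E)<\ee_n$. If $2\le n\le4$, there are smooth convex bodies $K$, arbitrarily close to $B$, with $\Phi(K)>1$.
\end{thm}

In this section $n$ is fixed, and constants may depend on it. Let $P_l$ be the Legendre polynomial of dimension $n\ge3$ and degree $l$, with $P_l(1)=1$, and put $k_l(s)=(1-s^2)^{(n-3)/2}P_l(s)$. By the Funk--Hecke theorem, if $Y$ is a spherical harmonic of degree $l$ and $|s|<1$, then
\begin{equation}\label{FH}
\frac{n\kappa_n}{(n-1)\kappa_{n-1}}\int\delta(\langle u,v\rangle-s)Y(v)\,d\sigma(v)=k_l(s)Y(u).
\end{equation}
Let $\gamma_l=(n-1)|k_l(0)|+|k_l'(0)|$; one of the two terms vanishes by parity. The explicit values of $P_l(0)$ and $P_l'(0)$ (see \cite{Gr}) give $\gamma_1=\gamma_2=1$ and
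$$\frac{\gamma_{l+2}}{\gamma_l}=\frac{l+2}{l+n-2}\ \ (l\text{ odd}),\qquad\frac{\gamma_{l+2}}{\gamma_l}=\frac{l+1}{l+n-1}\ \ (l\text{ even}).$$
Thus $\gamma_l\le3/4$ for $l\ge3$ when $n\ge5$, whereas $\gamma_3=3/(n-1)\ge1$ when $n\le4$.

\begin{lem}\label{lem5}
Let $n\ge5$ and let $E$ be positioned as in Lemma~\ref{position}. If $D$ is sufficiently small, then $\Phi(E)\le1-cD$.
\end{lem}

\begin{proof}
We may assume $D>0$, and we use $o(\cdot)$ for the limit $D\to0$. Fix $\theta\le1/10$ such that $|1/r-1|r^{n-1}\ge\frac9{10}|r-1|$ for $|r-1|\le\theta$. All integrals in $r$ below are over this interval.

Put $\varphi_r(v)=\varphi(rv)$, $A(r)=\|\varphi_r\|_1$, and $f=\int\varphi_r\,dr$. Since $\varphi_r\ge0$ for $r>1$ and $\varphi_r\le0$ for $r<1$, we have $f^2\le2\int|\varphi_r||r-1|\,dr$. By Lemma~\ref{position},
\begin{equation}\label{bath}
\Delta\ge\frac9{10}\cdot\frac{n-1}2\|f\|_2^2,\qquad\|f_l\|_2=O(D)\quad(l\le2).
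\end{equation}
Define $\varrho\in(1,2)$ by $1/\varrho=1/2+1/(4n-4)$. We have $A\le1$ and $\int A(r)|r-1|\,dr\le CD$. Splitting at $|r-1|=\sqrt D$ and using H\"older's inequality on the outer part, we get
\begin{equation}\label{lorentz}
\int A(r)\,dr\le\int A(r)^{1/\varrho}dr\le C\sqrt D.
\end{equation}

By (\ref{FH}), the contribution of $\Omega_\theta$ to $g(u,t)$, for $|t|\le1/2$, is
\begin{equation}\label{series}
(n-1)\int\sum_lk_l(t/r)(\varphi_r)_l(u)\,r^{n-2}dr.
\end{equation}
Let $J\ge2$ be an integer to be chosen later, let $p(u,t)$ be the sum of the terms with $l<2^J$, and let $q=g-p$. We usually suppress $u$, and primes denote derivatives in $t$. Since $|(\varphi_r)_l|\le C_lA(r)$, (\ref{lorentz}) shows that $p$, $p'$, and $p''$ are $o(1)$, uniformly in $u$ and $|t|\le1/2$. For the same reason,
\begin{equation}\label{low}
\begin{split}
p(0)&=(n-1)\sum_{l<2^J}k_l(0)f_l+o(\sqrt D),\\
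p'(0)&=(n-1)\sum_{l<2^J}k_l'(0)f_l+o(\sqrt D).
\end{split}
\end{equation}

For a function $F$ of $t$, let
$$\mathcal L(F)=|F(0)|+\sup_{0<|t|\le1/2}\frac{|F(t)-F(0)|}{|t|}.$$
We show that, with $C$ independent of $J$,
\begin{equation}\label{high}
\|\mathcal L(q)\|_2^2\le C2^{-J/2}D+o(D).
\end{equation}
The standard interior bounds for ultraspherical polynomials \cite[Theorem~7.32.2]{Sz} give $|k_l^{(i)}(s)|\le Cl^{\,i-(n-2)/2}$ for $|s|\le3/5$, $i\le2$, and $l\ge1$. Hence $h_l(t)=(k_l(t/r)-k_l(0))/t$ satisfies
$$|h_l(t)|+l^{-1}|h_l'(t)|\le Cl^{-(n-2)/2}\min\{l,1/|t|\}.$$
So $\int h_l^2\le Cl^{3-n}$ and $\int(h_l')^2\le Cl^{5-n}$, the integrals being over $[-1/2,1/2]$.

Apply the inequality $\sup H^2\le C(2^j\int H^2+2^{-j}\int(H')^2)$ to $H=\sum h_l\,(\varphi_r)_l(u)$, summed over the block $2^j\le l<2^{j+1}$, and integrate in $u$. By orthogonality,
$$\Big\|\mathcal L\Big(\sum k_l(\cdot/r)(\varphi_r)_l\Big)\Big\|_2\le C2^{j(4-n)/2}\Big\|\sum(\varphi_r)_l\Big\|_2\le C2^{-j/4}A(r)^{1/\varrho}.$$
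The last step uses $n\ge5$ and the Sobolev embedding $L^\varrho(S^{n-1})\subset H^{-1/4}(S^{n-1})$. Summing over $j\ge J$ and using (\ref{lorentz}), we get the first term in (\ref{high}).

The part $\varphi^{\rm out}$ of $\varphi$ outside $\Omega_\theta$ has $L^1$ norm $\ee\le CD$. As in Lemma~\ref{sobolev}, splitting at $\lambda=\ee^{-1/n}$,
$$\|\mathcal L(R\varphi^{\rm out})\|_2^2\le C\int\!\!\int_0^\infty|\widehat{\varphi^{\rm out}}(\lambda u)|^2(1+\lambda)^{7/2}d\lambda\,d\sigma\le C\ee^{2-9/(2n)}=o(D).$$
This proves (\ref{high}).

Next we claim that for small $D$, with $C$ independent of $J$,
\begin{equation}\label{point2}
m^n\le1+ng(0)+\frac65\binom n2\Big(p(0)^2+\frac{p'(0)^2}{(n-1)^2}\Big)+C\mathcal L(q)^2+Cm_+^n.
\end{equation}
Let $\eta>0$ be a small constant depending only on $n$. If $m_+>\eta$ or $\mathcal L(q)>\eta$, then (\ref{point2}) holds with a large $C$, because $m\le1+m_+$ and $g(0)\ge-\mathcal L(q)-o(1)$.

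Otherwise, for $|t|\ge1/2$ we have $a_0(t)+g(t)\le a_0(1/2)+\eta<1+g(0)$. So the maximum defining $m$ is attained with $|t|<1/2$. There,
$$g(t)-g(0)\le b|t|+o(1)t^2,\qquad b=|p'(0)|+\mathcal L(q)\le2\eta.$$
In this range $1-a_0(t)\ge ct^2$, and $1-a_0(t)\sim(n-1)t^2/2$ as $t\to0$. For small $\eta$ it follows that
$$0\le m-1-g(0)\le\frac{11}{10}\cdot\frac{b^2}{2(n-1)},\qquad m^n\le1+n(m-1)+\frac{11}{10}\binom n2(m-1)^2.$$
Substitute the first estimate into the second, and use $|g(0)|\le|p(0)|+\mathcal L(q)$ and $(x+y)^2\le1.01x^2+101y^2$. This gives (\ref{point2}) if $\eta$ is small enough.

Now integrate (\ref{point2}). By (\ref{low}), (\ref{bath}), and $\gamma_l^2\le9/16$ for $l\ge3$, the third term on the right contributes at most
$$\frac65\cdot\frac9{16}\binom n2\|f\|_2^2+o(D)\le\frac34n\Delta+o(D).$$
The last term contributes $O(D^2)$ by Lemma~\ref{position}(i). Hence
$$\Phi(E)\le1-\frac{n\Delta}4+C2^{-J/2}D+o(D).$$
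Since $\Delta\ge D/9$, it remains to choose $J$ large and then $D$ small.
\end{proof}

\begin{lem}\label{lem6}
If $n=3$ or $n=4$, there are smooth convex bodies $K$ arbitrarily close to $B$ with $\Phi(K)>1$.
\end{lem}

\begin{proof}
Let
$$\mathcal F(K)=\frac{\|m_K\|_1}{(n-1)\kappa_{n-1}}-\frac{V(K)}{n\kappa_n}.$$
Among balls, $\mathcal F$ is largest at $B$. So if $\mathcal F(K)>\mathcal F(B)$, then $\|m_K\|_1$ exceeds the corresponding quantity for the ball of the same volume, and $\Phi(K)>1$ by H\"older's inequality.

Let $Y(u)=u_1u_2u_3$, a spherical harmonic of degree $3$. We bound $m_K(u)$ from below by the area of the section at height $\ee Y(u)$, with $\ee$ small. If $K$ has radial function $1+x$, where $x$ is small, this gives
\begin{equation}\label{gain}
\mathcal F(K)-\mathcal F(B)\ge\int\frac{(1-\ee^2Y^2)^{(n-1)/2}-1}{n-1}\,d\sigma+\int\!\!\int_1^{1+x(v)}(\mu(rv)-1)r^{n-1}dr\,d\sigma(v),
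\end{equation}
where
$$\mu(rv)=\frac{n\kappa_n}{(n-1)\kappa_{n-1}}\int\delta\big(r\langle v,u\rangle-\ee Y(u)\big)\,d\sigma(u).$$
For $r$ near $1$, the argument of $\delta$ vanishes transversally on a hypersurface close to a great subsphere. So $r\mu(rv)$ is a smooth function of $\ee/r$ and $v$. Taylor's theorem and (\ref{FH}) give
$$\mu(rv)=\sum_{j=0}^3\frac{\ee^j\mu_j(v)}{r^{j+1}}+O(\ee^4),\qquad\mu_j=\frac1{j!}\sum_lk_l^{(j)}(0)\,(Y^j)_l.$$
In particular, $\mu_0=1$ and $\mu_1=-3Y/(n-1)$. Take
$$x=\ee\mu_1+\ee^2(\mu_2-\mu_1^2).$$
For small $\ee$, the body $K$ is smooth and convex, and the right side of (\ref{gain}) is $\frac12\ee^2(\|\mu_1\|_2^2-\|Y\|_2^2)+O(\ee^3)$. This settles the case $n=3$.

Let $n=4$, so that $\mu_1=-Y$ and the terms in $\ee^2$ cancel. The inner integral in (\ref{gain}) equals
$$-\frac{x^2}2-\frac{2x^3}3-\frac{x^4}4+\ee\mu_1\Big(x+\frac{x^2}2\Big)+\ee^2\mu_2x+\ee^3\mu_3x+O(\ee^5).$$
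Its coefficient of $\ee^3$ is an odd function of $v$. Hence the right side of (\ref{gain}) is $T\ee^4+O(\ee^5)$, where
$$T=\int\Big(\frac{Y^4}8+\frac{(\mu_2-Y^2)^2}2-\frac{Y^4}4-\mu_3Y\Big)d\sigma.$$
In this dimension $k_l(\cos\phi)=\sin((l+1)\phi)/(l+1)$. So $k_l''(0)=-(-1)^{l/2}(l+1)$ for even $l$, and $k_3'''(0)=15$, whence $\int\mu_3Y\,d\sigma=\frac52\int Y^4d\sigma$. With $Z_l=(Y^2)_l$, we obtain
$$T=-\tfrac32\|Z_0\|_2^2-\tfrac52\|Z_2\|_2^2+\tfrac72\|Z_4\|_2^2+\tfrac12\|Z_6\|_2^2.$$

On $S^3$, the mean of $\prod u_i^{2a_i}$ is $\prod(2a_i-1)!!/(4\cdot6\cdots(2a+2))$, where $a=\sum a_i$. Thus $Z_0=1/192$. By symmetry, $Z_2$ is a multiple of $u_4^2-1/4$. This function has squared norm $1/16$ and inner product $-1/1280$ with $Y^2$, so $\|Z_2\|_2^2=1/102400$. The harmonic
$$u_1^2u_2^2+u_2^2u_3^2+u_3^2u_1^2-(u_1^2+u_2^2+u_3^2)^2/5$$
of degree $4$ has squared norm $3/800$ and inner product $1/3200$ with $Y^2$, so $\|Z_4\|_2^2\ge1/38400$. Therefore
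$$T\ge\frac{-25-15+56}{614400}>0.\qedhere$$
\end{proof}

\noindent{\em Proof of Theorem~\ref{localthm}.} For $n\ge5$, reduce to admissible sets and combine Lemmas~\ref{position}(i) and~\ref{lem5}. For $n=3$ and $n=4$, use Lemma~\ref{lem6}. For $n=2$, any smooth body $K\ne B$ of constant width $2$ that is close to $B$ and is not a disk has $m_K=2$ and area less than $\pi$, so $\Phi(K)>1$.\qed

\section{Concluding remarks}\label{conclude}

Theorem~\ref{localthm} suggests that (\ref{main}) holds for every $n\ge5$, but we have not proved this. Our $n_0$ is computable and very large, and no effort has been made to reduce it or the exponent $201$. Lemma~\ref{crude} discards the sign changes of $j_{n/2}$. The loss is exponentially small in $n$, but in low dimensions another idea seems necessary. The extremal sets for $n=3$ and $n=4$ are unknown to us.

Petty's conjecture asserts that the projection body $\Pi K$ of a convex body satisfies $V(\Pi K)\ge\kappa_{n-1}^n\kappa_n^{2-n}V(K)^{n-1}$. A proof for $n\ge4$ has recently been announced \cite{OA}. Together with Theorem~\ref{mainthm}, it gives
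$$V(IK)\le V(CK)\le\kappa_{n-1}^n\kappa_n^{2-n}V(K)^{n-1}\le V(\Pi K)$$
for $n\ge n_0$. So the volume of $K$ separates the two sides of the elementary inclusion $CK\subset\Pi K$.

Bonnesen's question, recalled at the end of \cite{GRYZ}, asks whether a convex body with constant inner section function $m$ and constant brightness $b$ must be a ball. We do not settle it. By Corollary~\ref{cor}(i), Cauchy's surface area formula, and the isoperimetric inequality, a counterexample $K$ in dimension $n\ge n_0$ would have to satisfy
$$m<\kappa_{n-1}\big(V(K)/\kappa_n\big)^{(n-1)/n}<b.$$

\end{document}
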